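\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{On the Infrared Limit of Unconstrained $SU(2)$ Yang-Mills Theory
and Dirac's Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical strong coupling limit of unconstrained $SU(2)$ Yang-Mills theory
is determined without truncating the field equations. It is proved that every
nonvanishing long-wavelength limit of solutions with bounded energy obeys
Dirac's electrodynamics of a charged stream, with zero mass and one additional
inequality. In the charged phase this gives a Lorentz invariant action for one
scalar field and a unit vector, which replaces the sigma model of Khvedelidze
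and Pavel. Conversely, analytic solutions of the limit theory which are neutral,
or obey the inequality strictly, are locally limits of exact Yang-Mills
solutions in the symmetric gauge. The relation to the Faddeev-Niemi model is
discussed.
\end{abstract}

\maketitle

An expansion in the inverse coupling constant is one of the few analytic
approaches to the low energy region of gauge theories. It becomes available once
the Gauss law has been resolved in suitable variables \cite{GJ,KP}. For $SU(2)$
these can be taken to be the elements of a symmetric $3\times3$ matrix field $Q$
\cite{KP}. At large coupling $g$ the potential confines $Q$ to the neighbourhood
of the valley $Q_{ai}=\phi\,n_an_i$, where $n$ is a unit vector. Khvedelidze and
Pavel \cite{KPIR} restricted the lowest order Hamiltonian to this valley. Their
effective Hamiltonian corresponds to
\begin{align}
L_\sigma=\frac12\int d^3x\,\big[&\dot\phi^2+\phi^2\dot n^2-(\pa_i\phi)^2
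-\phi^2(\pa_in)^2\nonumber\\
&+(n_i\pa_i\phi)^2+n_i(\pa_in_j)\pa_j\phi^2\big]~.\label{Lsigma}
\end{align}
They asked whether higher orders supply the quartic term of the Faddeev-Niemi
model \cite{FN}. Later work added the topological term \cite{KMPR} and carried
the derivative expansion of the quantum Hamiltonian to second order
\cite{Pavel}. These expansions are formal, and so is the construction of the
underlying gauge in \cite{KMPR}, which excludes the valley.

In this letter we determine the limit from the full field equations. We first
derive the equations which every infrared limit must satisfy, and show that they
differ from those of (\ref{Lsigma}). We then prove a converse by constructing
exact solutions for all large $g$.

The limit turns out to be the massless case of a theory proposed by Dirac
\cite{Dirac}, whose relation to a charged scalar field was noticed by
Schr\"odinger \cite{Schr}. The closest rigorous result known to us is Salvi's
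derivation of charged dust from the massive Klein-Gordon-Maxwell system, for
well prepared data \cite{Salvi}. Geometric optics for gauge fields
\cite{Jeanne} concerns weaker backgrounds, which do not deflect the rays.
Brezov \cite{Brezov} bounds the force on slowly moving flat connections by a
virial argument related to the one below. We know of no earlier derivation of
Dirac's equations as a limit of pure Yang-Mills theory.

We put $\ve=1/g$, use the signature $(-+++)$ and treat $A_\mu$ as a colour
vector, with $D_\mu=\pa_\mu+gA_\mu\times{}$. The equations of the unconstrained
system are the Yang-Mills equations in the symmetric gauge,
\be\label{YM}
D^\mu F_{\mu\nu}=0~,\qquad \chi:=A_i\times e_i=0~,
\ee
where $e_i$ is the Cartesian basis and $Q_{ai}=(A_i)_a$. The nonlocal form of
\cite{KP} arises when $A_0$ and the antisymmetric part of the electric field are
eliminated. We keep the local form (\ref{YM}), in which no operator has to be
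inverted.

Relative to any unit vector field $n$ one has Cho's decomposition \cite{Cho}
\be\label{Cho}
A_\mu=C_\mu n+\ve Y_\mu~,\qquad Y_\mu=X_\mu-n\times\pa_\mu n~,
\ee
with $X_\mu\perp n$ and $D_\mu n=X_\mu\times n$. Put $\xi:=X_i\times e_i$. Since
$(n\times\pa_in)\times e_i=-n\times\rot n-n\dv n$, we have
\begin{align}
\chi&=n\times p+\ve\,n\,(\dv n+n\cdot\xi)~,\label{chi}\\
p&:=\vec C+\ve\,(\rot n-n\times\xi)~.\nonumber
\end{align}
Let $X^\perp$ be the $2\times2$ block of $X_{ai}$ with both indices orthogonal
to $n$. In a frame with $n=e_3$ one has $n\cdot\xi=X_{12}-X_{21}$. The
symmetric gauge therefore implies
\be\label{splay}
|X^\perp|^2\ge\tfrac12(\dv n)^2~.
\ee

By an {\it infrared limit} we mean the limit $g\to\infty$ of smooth solutions of
(\ref{YM}) on a fixed space-time region such that, on compact subsets,

(a) $A_\mu$ converges uniformly, and its first derivatives converge in $L^2$;

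(b) all $F_{\mu\nu}$ remain bounded in $L^2$.

\noindent
Condition (b) bounds the energy. Condition (a) is the long-wavelength
assumption. It holds in particular whenever $A_\mu$ has an expansion in $1/g$
which can be differentiated term by term.

By (a) and (b), $gA_\mu\times A_\nu$ is bounded in $L^2$, so the four limiting
colour vectors are parallel. As $Q$ is symmetric, wherever its limit is nonzero
we have
\be\label{valley}
A_\mu\to a_\mu n~,\qquad a_i=\phi\,n_i~.
\ee
We work locally in this region and, as in \cite{KPIR}, take $\phi>0$. We write
$f_{\mu\nu}=\pa_\mu a_\nu-\pa_\nu a_\mu$ and $a^2=a^\mu a_\mu$.

At finite $g$ choose for $n$ in (\ref{Cho}) the eigenvector of $Q$ belonging to
the largest eigenvalue $\phi_3$. It is a smooth function of $Q$. Hence $n$,
$C_\mu$ and $\ve Y_\mu$ converge in the sense of (a), the last two to $a_\mu$
and $0$. From $n_iA_i=\phi_3n$ we get
\be
\phi_3\,n\times Y_\nu=n_i\,(F_{i\nu}-\pa_iA_\nu+\pa_\nu A_i)~,
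\ee
so that $Y_\nu$ and $X_\nu$ are bounded in $L^2$. Then
$\ve Y_\mu\times Y_\nu\to0$ in $L^2$, and
\be\label{F}
F_{\mu\nu}=f_{\mu\nu}\,n+n\times(a_\mu X_\nu-a_\nu X_\mu)+o(1)
\ee
in $L^2$. The fields $X_\nu$ may oscillate or concentrate. Along a subsequence,
however, the products $X_\nu\cdot X_\sigma$ converge weakly to a positive
semidefinite matrix of measures $M_{\nu\sigma}$.

We use the field equations in the form
\be\label{weak}
\int d^4x\,F^{\mu\nu}\cdot D_\mu\psi_\nu=0
\ee
for compactly supported $\psi_\nu$. First let $\psi_\nu=\ve\Psi_\nu$, where
$\Psi$ has fixed support and is bounded in $L^2$, and $\ve\pa\Psi\to0$ in $L^2$.
Then $D_\mu\psi_\nu=a_\mu n\times\Psi_\nu+o(1)$, and (\ref{F}) gives
\be
\int d^4x\,\Theta^\nu\cdot\Psi_\nu\to0~,\quad
\Theta_\nu:=a^2X_\nu-a_\nu a^\mu X_\mu~.
\ee
A fixed $\Psi$ shows that $\Theta_\nu\to0$ weakly in $L^2$. The product of a
test function with $Y_\sigma$ is also admissible, and shows that
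$\Theta_\nu\cdot Y_\sigma\to0$ weakly. Since $X_\sigma-Y_\sigma$ converges
strongly in $L^2$, the same holds for $\Theta_\nu\cdot X_\sigma$. Thus
\be\label{virial}
a^2M_{\nu\sigma}=a_\nu\,a^\mu M_{\mu\sigma}~.
\ee
Next let $\psi_\nu=\eta_\nu n$ with fixed test functions $\eta_\nu$. Then
$D_\mu\psi_\nu=n\,\pa_\mu\eta_\nu+\eta_\nu X_\mu\times n$, and (\ref{weak})
becomes in the limit
\be\label{current}
\pa^\mu f_{\mu\nu}=a_\nu M^\mu{}_\mu-a^\mu M_{\mu\nu}~.
\ee

Define $\rho:=(\delta_{ij}-n_in_j)M_{ij}$, which is the weak limit of
$|X^\perp|^2$. On the set $a^2\ne0$, Eq.~(\ref{virial}) and the symmetry of $M$
make $M_{\nu\sigma}$ proportional to $a_\nu a_\sigma$. Both $\rho$ and the right
side of (\ref{current}) vanish there. On the set $a^2=0$, Eq.~(\ref{virial})
gives $a^\mu M_{\mu\sigma}=0$. Hence $M_{00}=n_in_jM_{ij}$ and
$M^\mu{}_\mu=\rho$ there. Together with (\ref{splay}) this proves our first
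result: {\it where $\phi>0$, every infrared limit satisfies, in the sense of
distributions,}
\be\label{limit}
\pa^\mu f_{\mu\nu}=\rho\,a_\nu~,\quad \rho\,a^2=0~,\quad
\rho\ge\tfrac12(\dv n)^2~.
\ee
The first equation shows that $\rho$ does not depend on the subsequence.

The system (\ref{limit}) has two phases. In a neutral region, $\rho=0$, it is
free Maxwell theory in the nonlinear gauge $\dv(\vec a/|\vec a|)=0$. In a
charged region, $\rho>0$, the potential is null, and the equations follow from
$-\frac14f_{\mu\nu}f^{\mu\nu}-\frac12\rho\,a^2$. This is Dirac's Lagrangian
\cite{Dirac} at zero mass. We can then fix the sign of $n$ so that
$a^\mu=\phi\,(1,n)$, and obtain
\begin{align}
L_{\rm eff}[\phi,n]&=\frac12\int d^3x\,\big({\cal E}^2-{\cal B}^2\big)~,
\label{Leff}\\
{\cal E}&:=\pa_t(\phi n)+\nabla\phi~,\qquad{\cal B}:=\rot(\phi n)~.\nonumber
\end{align}
Its equations of motion are
\be\label{eom}
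\pa_t{\cal E}+\rot{\cal B}+n\dv{\cal E}=0~,
\ee
and the density is given by $\rho\phi=\dv{\cal E}$.

The Lagrangian (\ref{Leff}) involves the same fields as (\ref{Lsigma}). Its
action is Lorentz invariant, with $\phi(1,n)$ transforming as a vector. Only the
inequality in (\ref{limit}) refers to the frame in which the gauge was fixed.
Differentiating $a^2=0$ gives the Lorentz force law
$a^\mu\pa_\mu a_\nu=a^\mu f_{\mu\nu}$. So $n$ is the velocity of a stream of
massless charged gluons.

A plane-fronted wave, similar to those of \cite{Coleman}, separates the two
Lagrangians. For any constant $\kappa>0$ and any positive function $P$ put
\begin{align}
&A_1=\ve\kappa\,e_1~,\quad A_2=0~,\quad A_3=-A_0=\phi\,e_3~,\nonumber\\
&\phi=P(x_3-t)\cosh\kappa x_2~.\label{wave}
\end{align}
Here $Q={\rm diag}(\kappa/g,0,\phi)$, and (\ref{YM}) reduces to
$\pa_2^2\phi=\kappa^2\phi$. So (\ref{wave}) is an exact solution for every $g$.
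Its limit has $n=e_3$ and satisfies (\ref{limit}) with $\rho=\kappa^2$. For
$n=e_3$ the Lagrangian (\ref{Lsigma}) demands
$\ddot\phi=(\pa_1^2+\pa_2^2)\phi$, which fails unless $P''=\kappa^2P$. Hence
(\ref{Lsigma}) does not govern the limit.

The discrepancy comes from the two small eigenvalues $\phi_1,\phi_2$ of $Q$,
which are set to zero in \cite{KPIR,KMPR}. They are of order $1/g$, and by
(\ref{F}) they contribute to the field strength at order one. Moreover the
expansion of the Gauss law uses the inverse of $Q-{\rm Tr}\,Q$, whose eigenvalue
along $n$ is $-(\phi_1+\phi_2)$. Near the valley its higher terms are therefore
not all small.

We now turn to the converse. Consider a real analytic solution of (\ref{limit})
near $x=0$, with $\phi(0)>0$ and, after a rotation, $n(0)=e_3$. Assume that
\be\label{cases}
\rho\equiv0\qquad{\rm or}\qquad\rho>\tfrac12(\dv n)^2\ \ {\rm at}\ x=0~.
\ee
We shall construct solutions of (\ref{YM}) converging to it. The difficulty is
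that the lower order terms of the equations grow with $g$, while the domain must
stay fixed. As in G\'erard's treatment of the nonlinear Schr\"odinger equation
\cite{Gerard}, we first reach exponential accuracy and then remove the error.
Both steps use a Banach algebra of majorant series, a standard device for
Cauchy-Kovalevskaya problems \cite{Wagschal}.

Let $h$ be a small parameter. We call a family of functions {\it bounded} if it
is holomorphic and uniformly bounded on an $h$-independent complex neighbourhood
of the origin, and real for real arguments. We write $u\approx0$ if moreover
$|u|\le e^{-k/h}$ there for some $k>0$ and all small $h$. Neighbourhoods may be
shrunk finitely many times, so both properties pass to derivatives.

Single out one coordinate, $x=(s,y)$, and put $I=\int_0^sds$. For
$u=\sum u_{j\gamma}s^jy^\gamma$ and $T\le R$ define
\be
\|u\|=\sum_{j,\gamma}|u_{j\gamma}|\,T^jR^{|\gamma|}
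\binom{j+|\gamma|}{j}^{-1}~.
\ee
Vandermonde's identity gives $\|uv\|\le\|u\|\|v\|$. The norm dominates the
supremum on $|s|\le T/2$, $|y_i|\le R/2$. On monomials of total degree $d$ one
finds
\be\label{ops}
\|I\|=\frac T{d+1}~,\quad\|I\pa_y\|\le\frac TR~,\quad
\|h\pa\|\le\frac{hd}T~,
\ee
where $\pa$ is any first derivative. Let $\Phi(x,v)$ be bounded near $x=v=0$.
For small $R$ and $\|v\|\le R$, the Taylor series of $\Phi$ and of its
difference quotients in $v$ converge in this algebra. Their norms have a bound
$K$ independent of $T$ and $h$. We need two consequences.

(I) {\it Let $\Lambda w$ be a finite list of expressions, each obtained from a
component of $w$ by a nonempty product of the operators $I$, $I\pa_y$, $h\pa$,
$\sqrt h$, possibly combined with restriction to $s=0$. Then there is a bounded
$w$ with $w\approx\Phi(x,\Lambda w)$.}

To see this, let $\Pi$ truncate power series at the degree $N=[\delta/h]$.
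Choose first $T$, then $\delta$, then $h$ small. By (\ref{ops}), $\Lambda$ has
an arbitrarily small norm on polynomials of degree at most $N$. So
$w\mapsto\Pi\Phi(x,\Lambda w)$ is a contraction of their ball $\|w\|\le K$. At
the fixed point the error has norm at most $K$ and contains only degrees above
$N$. It is therefore at most $2^{-N}K$ on $|s|\le T/4$, $|y_i|\le R/4$.

(II) {\it If $\Phi(x,0)\approx0$, the system
\be\label{CK}
(h\pa_s)^lv=\Phi\big(x,(h\pa_s)^j(h\pa_y)^\gamma v\big)~,
\ee
with $j<l$ and $j+|\gamma|\le l$, has an exact solution $v\approx0$ with
vanishing Cauchy data on $s=0$.}

Here we put $v=(I/h)^lw$. Then $w=\Phi(x,\Lambda w)$, where $\Lambda$ consists
of nonempty products of $I/h$ and $I\pa_y$. Fix $\delta$ so that
$\|\Phi(x,0)\|\le e^{-3\delta/h}$ for all $T\le R$. Define a second norm
$\|\cdot\|'$ by giving the terms of degree $d$ the additional weight
$\prod_{i=1}^d\min(1,ih/\delta)$. These weights do not increase with $d$, and
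they lie between $e^{-\delta/h}$ and $1$. Hence
\begin{align}
&\|uv\|'\le\|u\|\,\|v\|'~,\qquad \|u\|'\le\|u\|\le e^{\delta/h}\|u\|'~,
\nonumber\\
&\|I/h\|'\le T/\delta~,\qquad\|I\pa_y\|'\le T/R~.
\end{align}
For small $T$ and $\|w\|'\le e^{-2\delta/h}$ we get
$\|\Lambda w\|\le e^{-\delta/h}$. On this ball the map
$w\mapsto\Phi(x,\Lambda w)$ has a Lipschitz constant $O(T/\delta+T/R)$ in
$\|\cdot\|'$. It is thus a contraction of the ball, which proves (II).

We first solve the Yang-Mills equations without the gauge condition, in the form
\be\label{ansatz}
A_\mu=c_\mu e_3+\ve W_\mu~,\qquad W_\mu\perp e_3~.
\ee
In the neutral case $c=a$, $W=0$ is already a solution. In the charged case let
$m=\vec c/|\vec c|$, and complete it analytically to an orthonormal frame by
$\tau_1(m),\tau_2(m)$, with $\tau_b(e_3)=e_b$. We put
\be
c_0=-|\vec c|~,\quad W_0=0~,\quad
W_i=u_b\tau_{bi}+\ve z\,\frac{m_i}{|\vec c|}~,
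\ee
so that $c^\mu c_\mu=0$ and $c^\mu W_\mu=\ve z$. Write $J=e_3\times{}$, and
$c_{\mu\nu}$, $W_{\mu\nu}$ for the ordinary curls. Then
$F_{\mu\nu}=G_{\mu\nu}e_3+Z_{\mu\nu}$ with
\begin{align}
G_{\mu\nu}&=c_{\mu\nu}+\ve JW_\mu\cdot W_\nu~,\nonumber\\
Z_{\mu\nu}&=J(c_\mu W_\nu-c_\nu W_\mu)+\ve W_{\mu\nu}~,\label{GZ}
\end{align}
and $D^\mu F_{\mu\nu}=r_\nu e_3+q_\nu$ with
\begin{align}
r_\nu={}&\pa^\mu G_{\mu\nu}+JW^\mu\cdot Z_{\mu\nu}~,\\
q_\nu={}&c_\nu(z-J\pa^\mu W_\mu)\nonumber\\
&+J\big[2c^\mu\pa_\mu W_\nu+(\pa^\mu c_\mu)W_\nu-2W^\mu c_{\mu\nu}\big]
\nonumber\\
&+\ve\big[\pa^\mu W_{\mu\nu}-J\pa_\nu z-(JW_\mu\cdot W_\nu)JW^\mu\big]~.
\end{align}

At $t=0$ we give $\vec c$ and $\pa_t\vec c$ the values of $\vec a$ and
$\pa_t\vec a$, and put $u_b=(1+\ve\ell)\,u_b^\circ\sqrt{\rho/\rho(0)}$. The
constants $u_b^\circ$, normalized by $u_b^\circ\cdot u_b^\circ=\rho(0)$, will be
chosen below. The function $\ell(\vec x)$ is fixed by the Gauss law $r_0=0$ at
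$t=0$, which reads
\be\label{ell}
\phi\rho\,\ell\,(2+\ve\ell)=JW_i\cdot\pa_tW_i-\ve z^2/\phi~.
\ee

Solve $r_i=0$ for $\pa_t^2c_i$, $\tau_{bi}q_i=0$ for $\pa_tu_b$, $q_0=0$ for $z$
and (\ref{ell}) for $\ell$, leaving all terms with a factor $\ve$ on the right.
In (\ref{ell}) replace $\pa_tu_b$ by the right side of its own equation. Take
$w=(\pa_t^2\vec c,\pa_tu,z,\ell)$, $s=t$ and $h=\ve$. Apart from initial data,
$\vec c$, $\pa\vec c$, $\pa_i\pa\vec c$, $u$ and $\pa_iu$ are obtained from $w$
by products of $I$ and $I\pa_i$. Every other occurrence of $w$ on the right
carries a factor $\sqrt\ve$ or $\ve\pa$, with at least one $\ve$ for each
derivative of $w$. So (I) applies. It gives bounded fields with
$r_i,\tau_{bi}q_i,q_0\approx0$, and with $r_0\approx0$ at $t=0$.

The remaining equations follow from the identity $D^\nu D^\mu F_{\mu\nu}=0$. For
the bounded function $q:=m_iq_i$, its part orthogonal to $e_3$ gives
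\be
|\vec c|\,Jq+\ve\,\pa_i(m_iq)\approx0~.
\ee
By Cauchy's estimate, shrinking the polydisc by a large fixed multiple of $\ve$
halves the bound on $q$, up to an exponentially small term. A number of such
steps proportional to $1/\ve$ yields $q\approx0$. The part along $e_3$ is
$\pa^\nu r_\nu+JW^\nu\cdot q_\nu=0$. It now gives $\pa_tr_0\approx0$, and hence
$r_0\approx0$.

To remove the error we first add $t\,v(\vec x)$ to $A_1$. The full Gauss law at
$t=0$ becomes a linear equation for $v$, which equates
$\ve\pa_1v+A_1\times v$ to an exponentially small source. It is solved by (II)
with $s=x_1$ and $l=1$. With $A_0$ held fixed, the equations
$\ve^2D^\mu F_{\mu i}=0$ for a further correction of $A_i$ have the form
(\ref{CK}) with $s=t$ and $l=2$. We solve them by (II). The identity above then
propagates the Gauss law. We thus have exact solutions (\ref{ansatz}) with
bounded $c$ and $W$.

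By Montel's theorem the family $(c,u)$ has limit points. Each of them solves
$r_i=\tau_{bi}q_i=0$ at $\ve=0$. This is a Cauchy-Kovalevskaya system with fixed
data, in which $z$ does not appear, so the whole family converges. The limit
obeys $\pa^\mu c_{\mu\nu}=(W_i\cdot W_i)\,c_\nu$ and therefore (\ref{eom}).
Equation (\ref{eom}) is also of Cauchy-Kovalevskaya form, and its data are those
of $\vec a$. Hence $c\to a$.

It remains to reach the symmetric gauge. Let $U(n)$ be a rotation, analytic in
$n$ near $e_3$, with $U(n)e_3=n$ and $U(e_3)=1$. The gauge transformation
$O=U(n)e^{\alpha J}$, with unknown fields $n$ and $\alpha$, takes
(\ref{ansatz}) into (\ref{Cho}) with
\be
C_\mu=c_\mu-\ve(\pa_\mu\alpha+\omega_\mu)~,\qquad X_\mu=OW_\mu~.
\ee
Here $\omega_\mu$ is the component along $n$ of the axial vector of
$\pa_\mu U\,U^{-1}$. It is the pull-back of a one-form on the sphere, so
$\omega$ and its curl contain only first derivatives of $n$. We use the
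coordinates $\zeta(n)=(n_1/n_3,n_2/n_3)$. By (\ref{chi}) the gauge condition is
\be\label{gauge}
\dv n+n\cdot\xi=0~,\qquad\zeta(n)=\zeta(p)~.
\ee

In the neutral case $\xi=0$. Put $\alpha=-\lambda/\ve$, and let $n$ be the
direction of $\vec a+\nabla\lambda+\ve v$. Then (\ref{gauge}) holds if
$\dv n=0$ and $v=\rot n-\vec\omega$. Solve the first equation for
$\pa_1^2\lambda$, whose coefficient is proportional to $1-n_1^2$, and insert the
result into the second. Give $\lambda$ zero Cauchy data on $x_1=0$. Then (I)
applies to $w=(\pa_1^2\lambda,v)$, with $s=x_1$ and $h=\ve$. At $\ve=0$ the
unique solution of the first equation is $\lambda=0$, since the given $n$ is
divergence free. Hence $C\to a$.

In the charged case we use the freedom in $u_b^\circ$. In terms of the given $n$
at the origin, choose
\be
u_b^\circ=n\times\pa_bn+S_{b'b}\,e_{b'}~,\qquad b,b'=1,2~,
\ee
with a symmetric matrix $S$. The first equation (\ref{gauge}) then holds at
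$x=0$ for $\alpha=\ve=0$. By (\ref{cases}), the matrices $S$ with
$u_b^\circ\cdot u_b^\circ=\rho(0)$ form a two-sphere of positive radius. We pick
one with $u_b^\circ\cdot e_b\ne0$. If $\rho>(\pa_in)^2$ at the origin, then
$S=0$ lies inside the sphere, and we can also take $S$ positive definite.

At the origin and for $\ve=0$ we have
$\pa_\alpha(n\cdot\xi)=-u_b^\circ\cdot e_b\neq0$. The first equation
(\ref{gauge}) therefore determines $\alpha$ as a bounded function of $x$, $n$
and $\dv n$. Now put
\be
h=\sqrt\ve~,\qquad\zeta(n)=\zeta(\vec c)+h\beta~.
\ee
Second derivatives of $n$ enter $p$ only linearly, through $\ve\nabla\alpha$. So
$(p-\vec c)/h$ is a bounded function of $x$, $h\beta$, $h\pa\beta$ and
$h^2\pa^2\beta$. The second equation (\ref{gauge}) reads
$\beta=[\zeta(p)-\zeta(\vec c)]/h$, and (I) applies to it. In both cases we have
now achieved $\chi\approx0$ with respect to $h=\sqrt\ve$, and $n$ and $C$ have
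the required limits.

The equation $\chi=0$ is not of Cauchy-Kovalevskaya form, because
$\chi_1=Q_{23}-Q_{32}$ contains no derivative $\pa_1O$. We therefore replace it
by
\be\label{prolong}
\frac{n\cdot\chi}{h^2}=0~,\quad\frac{(e_1\times n)\cdot\chi}h=0~,\quad
\dv\chi=0~.
\ee
This system is still of first order in $n$ and $\alpha$, since
\begin{align}
\dv\chi={}&\vec C\cdot\rot n-n\cdot\rot(\vec c-\ve\vec\omega)\nonumber\\
&+\ve\big[\dv\xi+(\dv n)^2-\pa_in_j\,\pa_jn_i\big]~.
\end{align}
Replace $\alpha$ by $\alpha+\alpha'$ and $\zeta$ by $\zeta+h\beta'$. This
changes $n$ by $O(h)$ and $C$ by $-h(h\pa\alpha')+O(h^2)$. Thus $\chi/h$ and the
left sides of (\ref{prolong}) are bounded functions of $x$, $\alpha'$, $\beta'$,
$h\pa\alpha'$ and $h\pa\beta'$. They are $\approx0$ when the corrections vanish.

On the plane $x_1=0$ we first take $\beta'=0$ and solve $\chi_1/h=0$. At the
origin its derivative with respect to $h\pa_2\alpha'$ tends to $1$, so (II)
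applies with $s=x_2$. We absorb the solution, extended independently of $x_1$,
into $\alpha$.

Next, the Jacobian of (\ref{prolong}) with respect to
$(h\pa_1\beta_1',h\pa_1\alpha',h\pa_1\beta_2')$ tends to
${\rm diag}(1,1,\phi)$ at the origin. The implicit function theorem brings
(\ref{prolong}) to the form (\ref{CK}) with $s=x_1$ and $l=1$, and (II) solves
it exactly. The first two equations give
$\chi=\chi_1(e_1-n_1n)/(1-n_1^2)$. The third is then a homogeneous linear
transport equation for $\chi_1$, with zero data on $x_1=0$. Hence $\chi=0$.

In the resulting potential (\ref{Cho}) the field $Y$ is bounded, and by
(\ref{GZ}) so is the field strength. In the charged case the block of $gQ$
orthogonal to $n$ converges to a continuous matrix equal to $S$ at the origin.
The mixed block of $Q$ is $O(\ve)$, and $n\cdot Qn\to\phi$. So $Q$ is positive
definite near the origin if $S$ is.

This proves our second result: {\it every real analytic solution of
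(\ref{limit}) with $\phi(0)>0$ which satisfies (\ref{cases}) is, on a fixed
neighbourhood of the origin, an infrared limit of exact solutions of (\ref{YM}).
These exist for all large $g$ and converge with all derivatives. If
$\rho>(\pa_in)^2$ at the origin, $Q$ can be chosen positive definite.}

In particular, the analytic initial values and velocities of $\phi>0$ and $n$ in
(\ref{Leff}) are restricted only by the open condition
$\dv{\cal E}>\frac12\phi(\dv n)^2$. No further local equation can therefore be
added to (\ref{eom}). For analytic $P$ the limit of (\ref{wave}) is also reached
through positive definite matrices. Restricting $Q$ to these, as in \cite{KPIR},
does not restore (\ref{Lsigma}).

We finally return to the soliton questions of \cite{KPIR}. A hedgehog
$n=\pm\vec x/|\vec x|$ has $\rho\ge2/|\vec x|^2$, so it lies in the charged
phase. If $\phi$ were static and radial, (\ref{eom}) would give
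$\rho\phi=\dv{\cal E}=0$. Static hedgehogs with radial $\phi>0$ thus do not
exist, even on a spherical shell.

The Faddeev-Niemi terms appear in the neutral solutions constructed above, which
have $X=0$. For such fields (\ref{chi}) shows that the symmetric gauge means
exactly $\dv n=0$ and $\vec C=\varphi n-\ve\rot n$, with a scalar $\varphi$.
Their field strength is \cite{Cho}
$F_{ij}=n\,(\pa_iC_j-\pa_jC_i-\ve H_{ij})$, where
$H_{ij}=n\cdot(\pa_in\times\pa_jn)$. With $H_k=\frac12\epsilon_{kij}H_{ij}$, the
magnetic energy density is, for every $g$,
\be\label{Skyrme}
\frac12\Big[\rot(\varphi n)+\frac1g\big(\Delta n-\vec H\big)\Big]^2~.
\ee
For constant $\varphi$ its leading term equals $\frac12\varphi^2(\pa_in)^2$ up
to a divergence. The Skyrme term occurs as $H_{ij}^2/4g^2$, and there the
expansion ends. Both come with the constraint $\dv n=0$ and with the other terms
of (\ref{Skyrme}), so this sector is not the Faddeev-Niemi model.

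In summary, the classical infrared limit of unconstrained $SU(2)$ Yang-Mills
theory is governed by (\ref{limit}), and its charged phase by the Lagrangian
(\ref{Leff}). The necessity of these equations has been proved under (a) and
(b), away from the zeros of $\phi$. Their sufficiency has been proved locally,
for analytic solutions obeying (\ref{cases}). We have not treated charged
solutions at points where the inequality is saturated, stability under
nonanalytic perturbations, or the generation of a mass scale in the quantum
theory.

\end{document}
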